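# A short proof of the uniform estimates for Landau–de Gennes minimizers with line defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Wang and Wang proved that bounded local minimizers of the three-dimensional Landau–de Gennes functional with energy $O(\log\frac1\varepsilon)$ have locally bounded potential energy and are relatively compact in $W^{1,p}_{\rm loc}$ for $p<2$. We give a short, self-contained proof. The main observation is that small *potential* energy on a ball forces bounded *total* energy on a smaller ball. No earlier result on line or point defects is used.

## 1. Introduction

Let $\mathbb S_0$ be the space of traceless symmetric $3\times3$ matrices. Fix $a,b\ge0$ and $c>0$, and set
$$
f(Q)=k-\frac a2|Q|^2-\frac b3\operatorname{tr}Q^3+\frac c4|Q|^4,\qquad
E_\varepsilon(Q,U)=\int_U\Big(\frac12|\nabla Q|^2+\frac{f(Q)}{\varepsilon^2}\Big),
$$
where $k$ is chosen so that $\min f=0$. Let $\Omega\subset\mathbb R^3$ be a bounded domain. A map $Q\in H^1(\Omega,\mathbb S_0)$ is a *local minimizer* if, for every ball $B\Subset\Omega$, it minimizes $E_\varepsilon(\cdot,B)$ among maps with the same trace on $\partial B$.

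**Theorem** (Fu–Wang–Wang [11, Theorem 1.1]). *Let $Q_\varepsilon$, $0<\varepsilon<1$, be local minimizers of $E_\varepsilon$ with*
$$
E_\varepsilon(Q_\varepsilon,\Omega)\le M\Big(\log\frac1\varepsilon+1\Big),\qquad \|Q_\varepsilon\|_{L^\infty(\Omega)}\le M .
$$
*For every compact $K\subset\Omega$ there is a constant $C$, depending only on $a,b,c,M,K$ and $\operatorname{dist}(K,\partial\Omega)$, such that*

*(i) $\displaystyle\int_K\varepsilon^{-2}f(Q_\varepsilon)\le C$;*

*(ii) $\displaystyle\int_K|\nabla Q_\varepsilon|^p\le \frac{C}{2-p}$ for every $1\le p<2$.*

*Moreover,*

*(iii) the family $\{Q_\varepsilon\}$ is relatively compact in $W^{1,p}_{\rm loc}(\Omega,\mathbb S_0)$ for every $1\le p<2$.*

The dependence on $p$ in (ii) is not displayed in [11]. Some dependence is necessary, because the $H^1$ norms are unbounded near a line defect [11, Section 5].

### Previous proofs

For the complex Ginzburg–Landau functional, the corresponding results are due to Bourgain, Brezis and Mironescu [4] and to Bethuel, Orlandi and Smets [3]. The proof of the theorem in [11] uses:

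- Canevari's clearing-out theorem [5, Proposition 8], which rests on Jerrard–Sandier lower bounds and Luckhaus-type interpolation;
- Canevari's structure theorem for the limiting defect set, which rests on the theory of stationary varifolds;
- a Cheeger–Naber quantitative stratification of the line defects;
- a separate quantitative analysis of the point defects [10];
- estimates for the fractional Laplacian, to obtain compactness.

Canevari, Fu and Wang have since extended clearing-out to higher dimensions and to more general potentials [6]. They have also proved potential and $W^{1,p}$ bounds up to the boundary [7], following the approach of [11]. I know of no simpler earlier proof.

### What is new

The contribution of this paper is the proof, which uses none of the five ingredients above. Three changes make this possible.

1. Clearing-out is replaced by a criterion on the potential energy alone (Lemma 1). Under this hypothesis the map is already uniformly close to the vacuum manifold on many spheres, so one explicit competitor suffices.
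2. Part (i) follows from one differential inequality, used twice. The first use takes the scaled energy from logarithmic to bounded, and the second takes it from bounded to small. Point defects therefore need no separate treatment.
3. Parts (ii) and (iii) are deduced from (i), by counting dyadic cubes and by differentiating measures.

Canevari's clearing-out theorem follows as a by-product (see the remark in Section 4).

Several ideas are borrowed, and all are proved here in the form needed. The extension and the differential inequality in Lemma 1 follow Hardt, Kinderlehrer and Lin [13], as adapted to this model in [5]. That small potential energy on a surface gives pointwise closeness to the vacuum goes back to [1]. Selecting a scale of small potential energy by monotonicity is familiar from [2, 14]. Comparing potential and total energy on well-chosen balls, and then applying Besicovitch's theorem, comes from [3] and is also used in [11]. Lemma 2 is the classical small-energy argument of Schoen [16] and Chen–Struwe [8]; see [15] for this model.

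Only textbook facts are used without proof: interior estimates for the Laplacian [12], lifting to a covering space, Rellich's theorem, and standard measure theory, including Besicovitch's covering theorem [9].

## 2. Preliminaries

We assume $(a,b)\ne(0,0)$ until Section 7, which treats the remaining, easy case. In Sections 2 and 3, constants depend only on $a,b,c,M$.

### The potential

Let $\mathcal N=f^{-1}(0)$. Suppose first that $b>0$. We have $\operatorname{tr}Q^3\le|Q|^3/\sqrt6$, with equality exactly for the nonnegative multiples of $n\otimes n-\frac13I$, $n\in S^2$. Hence
$$
\mathcal N=\Phi(S^2),\qquad \Phi(n)=s\big(n\otimes n-\tfrac13I\big),
$$
where $s$ is the positive root of $2cs^2=bs+3a$. A normal vector to $\mathcal N$ at $\Phi(n)$ has the form $P=\lambda(n\otimes n-\frac13I)+P'$ with $P'\in\mathbb S_0$ and $P'n=0$. Direct computation gives
$$
D^2f(\Phi(n))[P,P]=\tfrac23\big(2a+\tfrac13bs\big)\lambda^2+bs|P'|^2 .
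$$
If $b=0<a$, then $f=\frac c4(|Q|^2-\frac ac)^2$, and $\mathcal N=\Phi(S^4)$ with $\Phi(n)=\sqrt{a/c}\;n$.

In both cases $\Phi:S^m\to\mathcal N$ is a smooth covering with $m\ge2$, and $D^2f$ is positive definite on the normal spaces of $\mathcal N$.

Write $d=\operatorname{dist}(\cdot,\mathcal N)$. On any fixed bounded subset of $\mathbb S_0$,
$$
C^{-1}d^2\le f\le Cd^2,\qquad f\le C\big(|Df|^2+f^2\big),\qquad D^2f\ge-C\sqrt f\,\mathrm{Id}. \tag{1}
$$
Indeed, near $\mathcal N$, Taylor expansion at the nearest point gives $f\simeq d^2$, $|Df|\ge d/C$ and $D^2f\ge-Cd\,\mathrm{Id}$. Away from $\mathcal N$, both $f$ and $d$ have positive lower bounds.

Fix $\delta>0$ so small that the nearest-point projection $\Pi$ onto $\mathcal N$ is smooth on a neighbourhood of the compact set $\{f\le\delta\}$.

### The equation

Let $u$ be a local minimizer of $E_\varepsilon$ with $|u|\le M$, where now $\varepsilon>0$ is arbitrary. Put
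$$
V=\frac{f(u)}{\varepsilon^2},\qquad e=\frac12|\nabla u|^2+V,\qquad
\Theta(x,r)=\frac1r\int_{B_r(x)}e,\qquad \Psi(x,r)=\frac1r\int_{B_r(x)}V .
$$
The rescaling $u\mapsto u(x+r\,\cdot)$, $\varepsilon\mapsto\varepsilon/r$ preserves local minimality, and $\Theta$ and $\Psi$ are invariant under it.

The map $u$ solves $\Delta u=\varepsilon^{-2}Df(u)$, so it is smooth. The interior gradient estimate [12, Theorem 3.9], applied on a ball of radius $\min\{1,\varepsilon\}$, gives
$$
|\nabla u(x)|\le C\max\{1,\varepsilon^{-1}\}\qquad\text{if }B_1(x)\subset\Omega. \tag{2}
$$

By the equation, the tensor $e\,\delta_{ij}-\partial_iu:\partial_ju$ is divergence free. Its trace is $e+2V$. Testing it with the vector field $y-x$ on $B_r(x)\Subset\Omega$ gives
$$
\int_{B_r(x)}(e+2V)=r\int_{\partial B_r(x)}\big(e-|\partial_\nu u|^2\big).
$$
This yields the usual monotonicity formula (cf. [15]):
$$
r\,\partial_r\Theta(x,r)\ge2\Psi(x,r)\ge 0. \tag{3}
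$$

## 3. Two lemmas

**Lemma 1** (small potential energy implies bounded energy). *There are $\eta_1,C_1>0$ such that, for every $\varepsilon>0$ and every ball $B_{3r}(x)\Subset\Omega$,*
$$
\Psi(x,3r)\le\eta_1\quad\Longrightarrow\quad\Theta(x,r)\le C_1 .
$$

*Proof.* Rescale so that $x=0$ and $r=1$. If $\varepsilon\ge1$, the conclusion follows from (2). So let $\varepsilon<1$; then $e\le C\varepsilon^{-2}$ on $B_2$. Set $h(\rho)=\int_{B_\rho}e$, so that
$$
h'(\rho)=\int_{\partial B_\rho}e\le C\varepsilon^{-2}\qquad(1<\rho<2). \tag{4}
$$

*Step 1: good spheres.* Since $\int_{B_3}V\le3\eta_1$, the set
$$
G=\Big\{\rho\in(1,2):\int_{\partial B_\rho}V\le6\eta_1\Big\}
$$
has measure at least $\frac12$. Fix $\rho\in G$. If $f(u)>\delta$ at some point of $\partial B_\rho$, then by (2) we have $f(u)>\delta/2$ on a spherical cap of area at least $\varepsilon^2/C$. This gives $\int_{\partial B_\rho}V\ge\delta/(2C)$, which is impossible if $\eta_1$ is small. Hence $f(u)\le\delta$ on $\partial B_\rho$.

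Since $\partial B_\rho$ is simply connected, $\Pi(u)$ lifts to a smooth map $n:\partial B_\rho\to S^m$. Using (1), we can therefore write on $\partial B_\rho$
$$
u=\Phi(n)+z,\qquad |z|^2\le C\varepsilon^2V,\qquad|\nabla_\tau n|+|\nabla_\tau z|\le C|\nabla u|, \tag{5}
$$
where $z=u-\Pi(u)$ and $\nabla_\tau$ is the tangential gradient.

*Step 2: a competitor.* For a smooth map $g$ on $\partial B_\rho$ and $0<t\le1$, define a Lipschitz extension of $g$ to $B_\rho$ by
$$
X_tg(y)=\Big(1-\frac{\rho-|y|}{t}\Big)_+\,g\Big(\frac{\rho y}{|y|}\Big).
$$
Integration in polar coordinates gives
$$
\int_{B_\rho}\big(|\nabla X_tg|^2+t^{-2}|X_tg|^2\big)\le\int_{\partial B_\rho}\big(t|\nabla_\tau g|^2+2t^{-1}|g|^2\big). \tag{6}
$$

Let $w=X_tn$. We project $w$ back onto $S^m$. For $\xi\in\mathbb R^{m+1}$ with $|\xi|<\frac12$ and for $\zeta\ne\xi$, let $\pi_\xi(\zeta)$ be the point where the ray from $\xi$ through $\zeta$ meets $S^m$. Then $\pi_\xi$ is the identity on $S^m$, and $|D\pi_\xi(\zeta)|\le C/|\zeta-\xi|$. Since $m+1\ge3$, the integral $\int_{|\xi|<1/2}|\zeta-\xi|^{-2}\,d\xi$ is bounded uniformly in $\zeta$. By Fubini's theorem, (5) and (6), some $\xi$ satisfies
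$$
\int_{B_\rho}\frac{1+|\nabla w|^2}{|w-\xi|^2}\le C\int_{B_\rho}\big(1+|\nabla w|^2\big)\le C\big(t\,h'(\rho)+t^{-1}\big).
$$
It follows that $\tilde n=\pi_\xi(w)$ belongs to $H^1(B_\rho,S^m)$, has trace $n$, and satisfies
$$
\int_{B_\rho}|\nabla\tilde n|^2\le C\big(t\,h'(\rho)+t^{-1}\big).
$$
Indeed, $\tilde n$ is the a.e. limit of the Lipschitz maps $\min\{1,j|w-\xi|\}\,\pi_\xi(w)$, $j\ge2$. These equal $n$ on $\partial B_\rho$, and their gradients are bounded by $C|\nabla w|/|w-\xi|$.

Now set
$$
\tilde u=\Phi(\tilde n)+X_\varepsilon z .
$$
Then $\tilde u=u$ on $\partial B_\rho$. Also $|\tilde u|\le C$ and $d(\tilde u)\le|X_\varepsilon z|$, so $f(\tilde u)\le C|X_\varepsilon z|^2$ by (1). By minimality, (5) and (6),
$$
h(\rho)\le E_\varepsilon(\tilde u,B_\rho)\le C\big(t\,h'(\rho)+t^{-1}+\varepsilon h'(\rho)\big).
$$

*Step 3: integration.* Choose $t=(1+h'(\rho))^{-1/2}$. By (4), $\varepsilon h'\le C\sqrt{h'}$. Therefore $h^2\le C(1+h')$ on $G$. We may assume $h(1)>0$. Since $h$ is nondecreasing,
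$$
\frac12\le|G|\le C\int_1^2\frac{1+h'}{h^2}\,d\rho\le C\Big(\frac1{h(1)^2}+\frac1{h(1)}\Big).
$$
This bounds $h(1)=\Theta(0,1)$. ∎

**Lemma 2** (small energy implies regularity). *There are $\eta_2,C_2>0$ such that, for every $\varepsilon>0$ and every ball $B_{4r}(x)\Subset\Omega$,*
$$
\Theta(x,4r)\le\eta_2\quad\Longrightarrow\quad\int_{B_r(x)}\big(|D^2u|^2+\varepsilon^{-2}V\big)\le \frac{C_2}r .
$$

*Proof.* The statement is scale invariant, so let $x=0$ and $r=1$. The equation gives
$$
\Delta e=|D^2u|^2+\varepsilon^{-4}|Df(u)|^2+2\varepsilon^{-2}\sum_iD^2f(u)[\partial_iu,\partial_iu]. \tag{7}
$$
By (1), the second term is at least $C^{-1}\varepsilon^{-2}V-V^2$, and the third is at least $-C\varepsilon^{-1}\sqrt V\,e$. Young's inequality and $V\le e$ then give
$$
\Delta e\ge|D^2u|^2+C^{-1}\varepsilon^{-2}V-Ce^2. \tag{8}
$$

Let $y$ maximize $(3-|y|)^2e(y)$ over $\overline{B_3}$, and suppose that the maximum is at least $4$. Then $\rho:=e(y)^{-1/2}\le\frac12(3-|y|)$. By the choice of $y$, we have $e\le4\rho^{-2}$ on $B_\rho(y)$, so $\Delta e\ge-C\rho^{-4}$ there. For $0<t\le\frac12$, the mean value inequality on $B_{t\rho}(y)$ gives
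$$
\rho^{-2}=e(y)\le(t\rho)^{-2}\,\Theta(y,t\rho)+Ct^2\rho^{-2}.
$$
By (3), $\Theta(y,t\rho)\le\Theta(y,1)\le4\eta_2$. Hence $1\le4\eta_2t^{-2}+Ct^2$. This is false if we choose first $t$ and then $\eta_2$ small.

So the maximum is less than $4$, and $e\le4$ on $B_2$. To finish, multiply (8) by a nonnegative cutoff $\varphi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and integrate using $\int\varphi\,\Delta e=\int e\,\Delta\varphi$. ∎

## 4. Proof of (i)

Let $u=Q_\varepsilon$, and put
$$
R=\tfrac12\min\{1,\operatorname{dist}(K,\partial\Omega)\},\qquad K'=\{x:\operatorname{dist}(x,K)\le R\},\qquad L=\log\tfrac1\varepsilon .
$$
If $\varepsilon\ge\frac13$, then $V\le C$ and there is nothing to prove. So assume $\varepsilon<\frac13$. Then $L>1$ and $\int_\Omega e\le2ML$.

Choose $A$, depending only on $a,b,c,M,R$, so large that, with $q=\exp(-A/6)$,
$$
12qM/R\le\eta_1,\qquad qC_1\le\eta_2,\qquad C_2(12/R)^4\le A .
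$$

**Claim.** *For every $x\in K$ there is $r\in(0,R]$ such that*
$$
\int_{B_r(x)}V\le A\int_{B_r(x)}\Big(\frac eL+\varepsilon\Big). \tag{9}
$$

Suppose that (9) fails at some $x\in K$ for all $r\in(0,R]$, and drop $x$ from the notation. Then $\Psi\ge A\Theta/L$ on $(0,R]$. By (3), the function $r^{-2A/L}\Theta(r)$ is nondecreasing. Put $\sigma=\varepsilon^{1/12}$, so that $\sigma^{2A/L}=q$. We obtain
$$
\Theta(\sigma r)\le q\,\Theta(r)\qquad(0<r\le R). \tag{10}
$$

*From logarithmic to bounded energy.* By (3) and (10),
$$
2\int_{\sigma^2R}^{\sigma R}\Psi(r)\,\frac{dr}r\le\Theta(\sigma R)\le q\,\Theta(R)\le\frac{2qML}R .
$$
The interval of integration has $dr/r$-measure $L/12$. So it contains a radius $r_1$ with $\Psi(r_1)\le12qM/R\le\eta_1$. By monotonicity and Lemma 1,
$$
\Theta(\sigma^2R/3)\le\Theta(r_1/3)\le C_1 .
$$

*From bounded to small energy.* By (10) again, $\Theta(\sigma^3R/3)\le qC_1\le\eta_2$. So Lemma 2 applies with $r=\sigma^3R/12$. Since $r^4=\varepsilon(R/12)^4$, it gives
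$$
\int_{B_r(x)}V\le\frac{C_2\varepsilon^2}r=C_2(12/R)^4\,\varepsilon r^3\le A\varepsilon|B_r| .
$$
Thus (9) holds for this $r$, a contradiction. The claim is proved.

By Besicovitch's theorem, $K$ is covered by countably many closed balls that satisfy (9), lie in $K'$, and overlap at most $N$ times, where $N$ is an absolute constant. Summing (9) over these balls gives
$$
\int_KV\le NA\Big(\frac1L\int_{K'}e+\varepsilon|K'|\Big)\le NA\big(2M+|K'|\big). \tag{11}
$$
This proves (i). ∎

**Remark.** Take $\Omega=B_1$, $0<\theta<1$ and $K=\overline{B_{(1+\theta)/2}}$. If $E_\varepsilon(u,B_1)\le\eta L$ with $\eta\le M$, then (11) gives $\int_KV\le C(\eta+\varepsilon)$. For small $\eta$ and $\varepsilon$, Lemma 1 then applies with $3r=(1-\theta)/2$ at every point of $\overline{B_\theta}$. Hence $E_\varepsilon(u,B_\theta)\le C$. Up to scaling, this is Canevari's clearing-out theorem [5, Proposition 8].

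## 5. Proof of (ii)

Consider cubes $T$ that meet $K$ and have side $\ell=2^{-j}R/4$, $j\ge0$. If $x_T$ is the centre of $T$, then $T\subset B_\ell(x_T)$ and $B_{3\ell}(x_T)\subset K'$. Call $T$ *good* if $\Psi(x_T,3\ell)\le\eta_1$, and *bad* otherwise.

Start with the cubes of a grid of side $R/4$ that meet $K$. Keep the good ones. Split each bad one into eight, discard the pieces that miss $K$, and repeat. Since $V\le C\varepsilon^{-2}$, all sufficiently small cubes are good. So the process stops, and the kept cubes cover $K$.

For each $\ell$, the balls $B_{3\ell}(x_T)$ have overlap bounded by an absolute constant. A bad cube satisfies $\int_{B_{3\ell}(x_T)}V>3\eta_1\ell$. By (i) applied to $K'$, there are therefore at most $C/\ell$ bad cubes of side $\ell$. Every kept cube belongs to the initial grid or has a bad parent, so there are also at most $C/\ell$ kept cubes of side $\ell$.

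On a kept cube, Lemma 1 and Hölder's inequality give
$$
\int_T|\nabla u|^p\le(2C_1\ell)^{p/2}\,\ell^{3(1-p/2)}\le C\ell^{3-p}.
$$
Summing over all kept cubes, we obtain
$$
\int_K|\nabla u|^p\le C\sum_{j\ge0}2^{-j(2-p)}\le\frac C{2-p}.
$$
This proves (ii). ∎

## 6. Proof of (iii)

We use the following observation twice.

*Let $O$ be open, let $g_j\ge0$ be bounded in $L^1_{\rm loc}(O)$, and let $\eta>0$. After passing to a subsequence, almost every $x\in O$ is the centre of a ball $B_r(x)\Subset O$ such that $\int_{B_r(x)}g_j\le\eta r$ for all large $j$.*

To see this, pass to a subsequence such that $g_j\,dx$ converges weakly-$*$ to a Radon measure $\mu$ on $O$. By the differentiation theorem for measures, $\mu(\overline{B_r(x)})=O(r^3)$ as $r\to0$ for Lebesgue-almost every $x$. For such $x$ and small $r$,
$$
\limsup_{j\to\infty}\int_{B_r(x)}g_j\le\mu\big(\overline{B_r(x)}\big)<\eta r .
$$

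Now let $u_j=Q_{\varepsilon_j}$ be any sequence from the family, with densities $V_j$ and $e_j$. We pass to subsequences without relabelling.

By (i), the observation applies to $g_j=V_j$ on $\Omega$, with $\eta=\eta_1$. Let $O_1$ be the union of the resulting balls $B_{r/3}(x)$. It is open and has full measure in $\Omega$. By Lemma 1, $e_j$ is bounded in $L^1_{\rm loc}(O_1)$.

Next apply the observation to $g_j=e_j$ on $O_1$, with $\eta=\eta_2$. Let $O_2$ be the union of the resulting balls $B_{r/4}(x)$. It is also open and has full measure in $\Omega$. By Lemma 2, $u_j$ is bounded in $H^2_{\rm loc}(O_2)$.

By Rellich's theorem and a diagonal argument, we may assume that $u_j$ and $\nabla u_j$ converge almost everywhere in $\Omega$. Let $p<p_1<2$. By (ii) and the bound $|u_j|\le M$, both sequences are bounded in $L^{p_1}(K)$ for every compact $K\subset\Omega$. By Vitali's convergence theorem, both converge in $L^p(K)$. This proves (iii). ∎

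## 7. The case $a=b=0$

Here $f=\frac c4|Q|^4$ is convex and $Df(Q):Q=4f(Q)$. The equation and the identity (7) give
$$
\Delta\big(\tfrac12|u|^2\big)=|\nabla u|^2+4V\ge2e,\qquad\Delta e\ge|D^2u|^2 .
$$
Integrating the first inequality against a cutoff bounds $e$ in $L^1_{\rm loc}(\Omega)$, uniformly in $\varepsilon$. This gives (i) and (ii). Integrating the second against a cutoff then bounds $u$ in $H^2_{\rm loc}(\Omega)$, and Rellich's theorem gives (iii). The proof of the theorem is complete. ∎
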